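# Solitary waves of the 2+1 and 3+1 dimensional nonlinear Dirac equation in thin guides around planar and space curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear Dirac equation in a strip, a solid tube and a tubular surface of small radius $\varepsilon$ around a curve, with a confinement that admits a transverse zero mode. For every frequency $0<\omega<m$ we determine all solitary waves close to the 1+1 dimensional soliton. For the cubic nonlinearity, curvature stretches the profile at order $\varepsilon^2$, and the position is governed by a potential of order $\varepsilon^4$ which we obtain explicitly from the curvature and torsion. Gentle bends attract the soliton for $\omega>\omega_c\approx0.61m$ and repel it for $\omega<\omega_c$. Waves at nondegenerate maxima of the potential are linearly unstable.

## I. Introduction

The nonlinear Dirac equation (NLDE) describes Bose condensates in honeycomb lattices [1], and this led Cooper, Khare and Saxena [2] to ask how its solitons respond to bending. They restricted the 2+1 and 3+1 dimensional NLDE to conics and helices of zero thickness and obtained the flat 1+1 dimensional equation in the arc length $s$. In that description a soliton can be centered anywhere, and its profile in $s$ depends on neither the curvature $\kappa$ nor the torsion $\tau$.

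Here we keep the transverse dimensions and construct solitary waves of the full equation in a guide of radius $\varepsilon$ around a general infinite curve. The solitons of [2] are recovered as $\varepsilon\to0$, but only at critical points of

$$
V(a)=\int\Big[\tfrac14(\kappa'^2+\kappa^2\tau^2)+\kappa^2\big(mS(s-a)-\beta^2\big)\Big]S^2(s-a)\,ds . \tag{1.1}
$$

Here $a$ is the center, $\beta^2=m^2-\omega^2$, and $S$ is the scalar density of the flat soliton. Conversely, every strict local extremum of $V$ is attained in this way.

The closest earlier work on Dirac guides of finite width concerns the linear equation. Ouyang, Mohta and Jaffe [3] treated a tube with bag walls in an adiabatic approximation. The thin strip limit and its curvature-induced bound states were established in [4], and uniformly bent nanotubes were studied in [5]. With the usual bag walls the lowest transverse level has energy of order $1/\varepsilon$. To reach the finite-mass NLDE of [2] we use instead walls that carry a zero mode, in the spirit of domain walls and vortices [6]. Curved guides have also been studied for the nonlinear Schrödinger equation [7]. We are not aware of a corresponding result for the NLDE. Our method is the Lyapunov–Schmidt reduction in its variational form [8], carried to fourth order.

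In section II we define the guides. In section III we construct the solitary waves and find their charge density. Section IV derives (1.1) and the small eigenvalues of the linearization. Section V treats conics and helices, and section VI contains our conclusions. The passage to the moving frame is given in the Appendix.

## II. Nonlinear Dirac equation confined near a curve

Let $\mathbf r(s)$, $s\in\mathbb R$, be a unit speed curve in $\mathbb R^{n+1}$, $n=1,2$. We use the parallel frame,

$$
\mathbf T'=\sum_jk_j\mathbf N_j,\qquad \mathbf N_j'=-k_j\mathbf T ,
$$

and assume that $k=(k_j)$ and all its derivatives are bounded. We have $|k|=\kappa$. For a space curve $k_1+ik_2=\kappa\, e^{i\int\tau ds}$, so that

$$
|k'|^2=\kappa'^2+\kappa^2\tau^2 .
$$

This identity defines the right side where $\kappa=0$.

The guide consists of the points $\mathbf r(s)+\varepsilon\sum_jy_j\mathbf N_j(s)$ with $y\in Y$. The cross section $Y$ is the interval $[-1,1]$ (strip), the unit disc (tube) or the unit circle (surface). If distant parts of the guide overlap, we regard them as distinct. The spatial metric is

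$$
h^2ds^2+\varepsilon^2dy^2,\qquad h=1-\varepsilon\,k(s)\cdot y .
$$

Averages over $Y$ are denoted by $\langle\cdot\rangle$.

### A. Strip and solid tube

After scaling the coupling to one, the NLDE in flat 2+1 or 3+1 dimensions is

$$
i\partial_t\Psi=-i\boldsymbol\alpha\cdot\nabla\Psi+(m-\bar\Psi\Psi)\gamma^0\Psi,\qquad \bar\Psi=\Psi^\dagger\gamma^0 . \tag{2.1}
$$

We take $\Psi$ to be a doublet of Dirac fields (two valleys, or two isospin states), with $2^{n+1}$ components. There are then $2n+2$ anticommuting Hermitian matrices of unit square. They are the components $\alpha_\parallel,\alpha_j$ of $\boldsymbol\alpha$ along $\mathbf T(0),\mathbf N_j(0)$, the matrix $\gamma^0$, and $n$ further mass matrices $\Gamma_j$. On the wall $|y|=1$, whose normal is $\boldsymbol\nu=\sum y_j\mathbf N_j$, we impose

$$
-i(\boldsymbol\alpha\cdot\boldsymbol\nu)(y\cdot\Gamma)\Psi=\Psi . \tag{2.2}
$$

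This is a bag condition whose mass matrix changes sign across the strip, or winds once around the tube without twisting. The matrix in (2.2) anticommutes with $\boldsymbol\alpha\cdot\boldsymbol\nu$, so no current crosses the wall.

Let $f_j$ be $n$ fermionic annihilation operators with vacuum $|0\rangle$. We choose

$$
\alpha_\parallel=-\sigma_2,\quad\gamma^0=\sigma_3,\quad\alpha_j=i\sigma_1\otimes(f_j^\dagger-f_j),\quad\Gamma_j=-\sigma_1\otimes(f_j^\dagger+f_j). \tag{2.3}
$$

We put $\Psi=h^{-1/2}\Lambda(s)\phi$, where $\Lambda$ is the spin rotation of the Appendix. Then (2.1) becomes, without approximation,

$$
i\partial_t\phi=\varepsilon^{-1}J\phi+R[h^{-1}](\phi)+m\sigma_3\phi,\qquad J=\sigma_1\otimes K . \tag{2.4}
$$

Here $K=\sum_j(f_j^\dagger-f_j)\partial_{y_j}$, and for a real function $q(s,y)$

$$
R[q](\phi)=E\big(q\,\partial_s+\tfrac12\partial_sq\big)\phi-q\,(\phi^\dagger\sigma_3\phi)\,\sigma_3\phi,\qquad E=i\sigma_2 .
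$$

The wall condition becomes $(y\cdot f)\phi=0$.

### B. Tubular surface

On the surface the 2+1 dimensional equation needs neither walls nor a doublet. Let $y=(\cos\theta,\sin\theta)$, and let $\Psi$ have two components, periodic in $\theta$ as for a metallic nanotube. We take $\gamma^0=\sigma_3$ and replace $-i\boldsymbol\alpha\cdot\nabla$ by the Dirac operator of the surface,

$$
Eh^{-1}\partial_s-i\varepsilon^{-1}\sigma_1\Big(\partial_\theta+\frac{\partial_\theta h}{2h}\Big).
$$

With $\Psi=h^{-1/2}\phi$ we again obtain (2.4), now with $K=-i\partial_\theta$ and $|0\rangle=1$.

### C. Transverse modes

Identify $f_j^\dagger$ with $dy_j\wedge$. For the strip and tube, $K$ is then the operator $d+d^*$ on $H^1$ differential forms whose normal part vanishes on $\partial Y$. By Hodge theory [9] this operator is self-adjoint, its graph norm is equivalent to the $H^1$ norm, and its kernel is isomorphic to the de Rham cohomology of $Y$. The kernel is therefore spanned by the constant $|0\rangle$, and $K$ has a bounded inverse on its orthogonal complement. On the circle these facts follow from Fourier series. Two-component spinors will be understood to be multiplied by $|0\rangle$.

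Let $w(y)$ be real with zero mean, and solve $-\Delta\chi=w$, with Neumann conditions if there is a wall. Then $K^{-1}w=K\chi$, which is $d\chi$ or $-i\partial_\theta\chi$. In either case

$$
\operatorname{Re}\,\langle0|K^{-1}w=0\quad\text{at every }y. \tag{2.5}
$$

Let $\chi_j$ be the solution for $w=y_j$. Integration by parts and symmetry give

$$
\langle y_jy_l\rangle=c_1\delta_{jl},\qquad\big\langle(K^{-1}y_j)^\dagger K^{-1}y_l\big\rangle=\langle y_j\chi_l\rangle=c_2\delta_{jl}. \tag{2.6}
$$

We also need $v(s)=\langle h^{-1}\rangle=1+c_1\varepsilon^2\kappa^2+O(\varepsilon^4)$. Explicitly:

| Guide | $\chi_j$ | $c_1$ | $c_2$ | $v$ |
|---|---|---|---|---|
| strip | $y(3-y^2)/6$ | $1/3$ | $2/15$ | $\tanh^{-1}(\varepsilon\kappa)/(\varepsilon\kappa)$ |
| tube | $y_j(3-y\cdot y)/8$ | $1/4$ | $7/96$ | $2/(1+\sqrt{1-\varepsilon^2\kappa^2})$ |
| surface | $y_j$ | $1/2$ | $1/2$ | $1/\sqrt{1-\varepsilon^2\kappa^2}$ |

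## III. Solitary waves and their charge density

Fix $0<\omega<m$. To describe a wave centered at $a$ we move the origin there, so that $k$ means $k(s+a)$ until stated otherwise. All $O(\cdot)$ estimates in $\varepsilon$ are uniform in $a\in\mathbb R$, and those for functions of $a$ also hold for any fixed number of $a$ derivatives.

A solitary wave $e^{-i\omega t}\phi$ satisfies

$$
G(\phi)\equiv\varepsilon^{-1}J\phi+F(\phi)=0,\qquad F(\phi)=R[h^{-1}](\phi)+(m\sigma_3-\omega)\phi . \tag{3.1}
$$

We use the real product $(\phi,\psi)=\operatorname{Re}\int\langle\phi^\dagger\psi\rangle ds$. Then $2G$ is the gradient of the action

$$
A(\phi)=\varepsilon^{-1}(\phi,J\phi)+\int\Big\langle h^{-1}\big[\operatorname{Re}\phi^\dagger E\partial_s\phi-\tfrac12(\phi^\dagger\sigma_3\phi)^2\big]+\phi^\dagger(m\sigma_3-\omega)\phi\Big\rangle ds .
$$

Spinors are measured in the space $X$ and values of $G$ in the space $Z$, where

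$$
X=H^2(\mathbb R;L^2(Y))\cap H^1(\mathbb R;\operatorname{Dom}J),\qquad Z=H^1(\mathbb R;L^2(Y)).
$$

These norms do not depend on $\varepsilon$. Since $\dim Y\le2$, we have $H^1(Y)\subset L^r(Y)$ for all finite $r$. Hence products of elements of $X$ lie in $Z$, and $F:X\to Z$ is a polynomial map with bounds uniform in $\varepsilon$.

### A. Straight guide

For $k=0$, Eq. (3.1) is solved by the 1+1 dimensional soliton [10,11]

$$
\Phi(s)=\frac{\sqrt2\,\beta}{m+\omega\cosh2\beta s}\begin{pmatrix}\sqrt{m+\omega}\,\cosh\beta s\\ \sqrt{m-\omega}\,\sinh\beta s\end{pmatrix}.
$$

We write

$$
\rho=\Phi\cdot\Phi,\qquad P=\Phi\cdot\sigma_1\Phi,\qquad S=\Phi\cdot\sigma_3\Phi=\frac{2\beta^2}{m+\omega\cosh2\beta s},\qquad\mu=m-S .
$$

The charge is $Q=\int\rho\,ds=2\beta/\omega$. With $D=E\partial_s+\mu\sigma_3$, the equation reads $D\Phi=\omega\Phi$. It implies

$$
S'=-2\omega P,\qquad\rho'=-2\mu P,\qquad\omega\rho=mS-\tfrac12S^2 . \tag{3.2}
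$$

The linearization of the straight $F$ at $\Phi$ is

$$
L\xi=(D-\omega)\xi-2\operatorname{Re}(\Phi^\dagger\sigma_3\xi)\,\sigma_3\Phi . \tag{3.3}
$$

It preserves both $\ker J$ and its orthogonal complement.

On $\ker J$ it acts on the real and imaginary parts as two one dimensional Dirac operators with real symmetric, exponentially decaying potentials. Zero lies in the gap of their essential spectrum. Each has at most one decaying null vector, because the Wronskian is constant. The kernel is therefore the real span of

$$
z_1=\Phi',\qquad z_2=i\Phi .
$$

On the complement of $\ker J$ we use $JE=-EJ$, which gives $(\varepsilon^{-1}J+E\partial_s)^2=\varepsilon^{-2}K^2-\partial_s^2$. The inverse of $\varepsilon^{-1}J+E\partial_s$ is thus $O(1)$ from $Z$ to $X$ and $O(\varepsilon)$ from $Z$ to $Z$. The remaining terms of $L$ are bounded on $Z$, so a Neumann series includes them.

Let $\mathcal P$ be the orthogonal projection that removes $z_1$ and $z_2$. We conclude that

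$$
\mathcal R=\big[(\varepsilon^{-1}J+L)|_{\mathcal PX}\big]^{-1}\mathcal P:Z\to X
$$

is bounded uniformly for small $\varepsilon$.

### B. Approximate solution on a curved guide

Write $h^{-1}=v+w$, so that $\langle w\rangle=0$ and $w=\varepsilon\,k\cdot y+O(\varepsilon^2)$. We introduce

$$
x(s)=\int_0^s\frac{ds'}{v(s')},\qquad U(s)=v^{-1/2}\Phi(x(s))=\Phi+O(\varepsilon^2).
$$

Direct substitution gives $R[v](U)=v^{-1/2}(E\Phi'-S\sigma_3\Phi)(x)=(\omega-m\sigma_3)U$. Since $R[q]$ is linear in $q$ and $w$ has zero mean, we get

$$
G(U)=R[w](U),\qquad A(U)=A_0, \tag{3.4}
$$

where $A_0$ is the action of the flat soliton. The second identity follows on changing variables to $x$. Thus the mean of the geometry is removed exactly, which is special to the cubic nonlinearity.

The residual in (3.4) is real, of zero mean and $O(\varepsilon)$. It decays exponentially together with its $s$ derivatives. We may therefore define

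$$
\eta=-\varepsilon J^{-1}G(U)=O(\varepsilon^2),\qquad\zeta=-\varepsilon J^{-1}L\eta=O(\varepsilon^3),\qquad\tilde\phi=U+\eta+\zeta .
$$

The derivative of $F$ near $\Phi$ satisfies

$$
dF(\phi)=L+O(\varepsilon+\|\phi-\Phi\|_X). \tag{3.5}
$$

Hence

$$
G(\tilde\phi)=\big[G(U)+\varepsilon^{-1}J\eta\big]+\big[L\eta+\varepsilon^{-1}J\zeta\big]+O(\varepsilon^3)=O(\varepsilon^3).
$$

### C. Solutions of the full equation

For $\xi\in\mathcal PX$, the equation $\mathcal PG(\tilde\phi+\xi)=0$ is equivalent to

$$
\xi=-\mathcal R\big[G(\tilde\phi)+F(\tilde\phi+\xi)-F(\tilde\phi)-L\xi\big]. \tag{3.6}
$$

By (3.5) the right side is a contraction on a small ball whose radius is independent of $\varepsilon$ and $a$. Its unique fixed point is smooth in $a$ and is $O(\varepsilon^3)$. Differentiating (3.6) gives the same bound for its $a$ derivatives. The argument is unchanged if one more $s$ derivative is included in $X$ and $Z$, so $\partial_s\xi=O(\varepsilon^3)$ in $X$ as well. We define

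$$
\phi_a=\tilde\phi+\xi,\qquad W(a)=A(\phi_a),\qquad t_1=\partial_s\phi_a-\partial_a\phi_a,\qquad t_2=i\phi_a .
$$

The action is invariant under a change of phase, and under a simultaneous translation of $k$ and $\phi$. This gives

$$
(G(\phi_a),t_1)=-\tfrac12W'(a),\qquad(G(\phi_a),t_2)=0. \tag{3.7}
$$

Now $G(\phi_a)$ lies in the span of $z_1,z_2$, and $t_j=z_j+O(\varepsilon^2)$. Solving (3.7) we find

$$
G(\phi_a)=W'(a)\,z(a), \tag{3.8}
$$

with $z(a)$ smooth, nonzero and uniformly bounded. So $\phi_a$ solves (3.1) exactly when $W'(a)=0$.

There are no other solutions nearby. Suppose that a solution $\phi$, in the original coordinate $s$, lies within a small distance $\delta$ of $e^{i\vartheta_0}\Phi(s-s_0)$ in $X$. Consider the two functions

$$
(a,\vartheta)\mapsto\big(e^{-i\vartheta}\phi(\cdot+a)-\tilde\phi,\;z_j\big),\qquad j=1,2.
$$

They are $O(\delta+\varepsilon^2)$ at $(s_0,\vartheta_0)$. On a fixed neighborhood their Jacobian is close to $\operatorname{diag}((z_1,z_1),-Q)$. They therefore vanish at a point within $O(\delta+\varepsilon^2)$. At that point, uniqueness in (3.6) gives $e^{-i\vartheta}\phi(\cdot+a)=\phi_a$.

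We have shown the following, for some $\delta>0$ and all sufficiently small $\varepsilon$.

*Up to a phase, the solitary waves of frequency $\omega$ within distance $\delta$ of the flat soliton family are exactly the $\phi_a(s-a,y)$ with $W'(a)=0$.*

The corrections $\eta$ and $\zeta$ are orthogonal to $U$ on each cross section. In the original coordinate, the charge density along the curve is therefore

$$
\langle\phi^\dagger\phi\rangle(s)=\frac1{v(s)}\,\rho\Big(\int_a^s\frac{ds'}{v(s')}\Big)+O(\varepsilon^3), \tag{3.9}
$$

uniformly in $s$. Since $v\ge1$, a bend always dilates the soliton in arc length, by the local factor $1+c_1\varepsilon^2\kappa^2+O(\varepsilon^4)$. The contraction displayed in [2] comes from plotting against a curve parameter, whereas (3.9) does not depend on the parametrization.

## IV. Pinning by curvature and torsion

### A. The potential

The trapezoidal rule is exact for the quadratic part of $A$, and $(G(\phi_a),\xi)=0$. Hence

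$$
W-A(\tilde\phi)=(G(\tilde\phi),\xi)+O(\|\xi\|_X^3)=O(\varepsilon^6). \tag{4.1}
$$

Next we expand $A(\tilde\phi)$ about $U$, using (3.4), (3.5) and $G(U)=-\varepsilon^{-1}J\eta$:

$$
A(\tilde\phi)=A_0+(G(U),\eta)+\varepsilon^{-1}(\zeta,J\zeta)+(\eta,L\eta)+O(\varepsilon^5).
$$

The second term vanishes by (2.5). The third equals $-(\zeta,L\eta)=O(\varepsilon^5)$. By (2.5) the last term of (3.3) also vanishes on $\eta$, so that $L\eta=(D-\omega)\eta$. To leading order

$$
\eta=-\varepsilon^2\sum_j\sigma_1R_j\otimes K^{-1}y_j+O(\varepsilon^3),\qquad R_j=R[k_j](\Phi)=k_j(\omega-m\sigma_3)\Phi+\tfrac12k_j'E\Phi .
$$

Using (2.6) and $\sigma_1D\sigma_1=-D$, we obtain

$$
W=A_0-c_2\varepsilon^4\sum_j\int R_j\cdot(D+\omega)R_j\,ds+O(\varepsilon^5). \tag{4.2}
$$

We evaluate one term and drop the index $j$. From $D\Phi=\omega\Phi$, $E^2=-1$ and $E\sigma_3=-\sigma_1$ we have

$$
(D+\omega)\sigma_3\Phi=2\mu\Phi,\qquad(D-\omega)E\Phi=2\mu\sigma_1\Phi . \tag{4.3}
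$$

Together with $[D,k]=k'E$ this gives

$$
(D+\omega)R=\big[2(\omega^2-m\mu)k-\tfrac12k''\big]\Phi+2\omega k'E\Phi+(m+\mu)k'\sigma_1\Phi .
$$

The required products are

$$
R\cdot\Phi=-\tfrac12kS^2,\qquad R\cdot E\Phi=\tfrac12k'\rho-mkP,\qquad R\cdot\sigma_1\Phi=\omega kP-\tfrac12k'S,
$$

where the first uses (3.2). Therefore

$$
R\cdot(D+\omega)R=k^2S^2(\beta^2-mS)+\tfrac14kk''S^2-\omega kk'PS+k'^2\big(\omega\rho-mS+\tfrac12S^2\big).
$$

By (3.2) the last bracket is zero and $-\omega PS=\tfrac14(S^2)'$. The two middle terms then equal $\tfrac14(kk'S^2)'-\tfrac14k'^2S^2$. Inserting this in (4.2), we arrive at the main result:

$$
\boxed{W(a)=A_0+c_2\,\varepsilon^4\,V(a)+O(\varepsilon^5)} \tag{4.4}
$$

with $V$ given by (1.1). The same function $V$ appears in all three guides. Since (4.4) may be differentiated in $a$, we conclude:

*As $\varepsilon\to0$, every finite limit of the centers of these solitary waves is a critical point of $V$, and every strict local extremum of $V$ is such a limit. Near a critical point $a_0$ with $V''(a_0)\neq0$ there is exactly one center, and it equals $a_0+O(\varepsilon)$.*

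The function $S$ is analytic and exponentially decaying in a complex strip, so $V$ is real analytic. Unless $V$ is constant, only a discrete subset of the translation family of [2] survives.

Existence can also be guaranteed without examining $V$. Suppose that $\kappa\to0$ as $s\to\pm\infty$. By interpolation the derivatives of $k$ also tend to zero. At fixed $\varepsilon$, (3.4) then gives $G(U)\to0$ as $|a|\to\infty$. Applying (3.6) and (4.1) with $U$ in place of $\tilde\phi$, we get $W(a)\to A_0$ at both ends, so $W$ has a critical point. *For each $0<\omega<m$, every sufficiently thin guide around a curve with $\kappa\to0$ at both ends carries a solitary wave.*

### B. Oscillation and instability

Let $a$ be the center near a nondegenerate critical point $a_0$ of $V$. Small perturbations obey $I\partial_t\psi=\mathcal L\psi$, where $\mathcal L=dG(\phi_a)$ and $I$ is multiplication by $i$. We regard $\mathcal L$ and $I$ as real operators, symmetric and antisymmetric respectively. We complexify, extend $(\cdot,\cdot)$ bilinearly, and look for solutions proportional to $e^{\lambda t}$. As usual when a symmetry of a Hamiltonian system is broken [12], the small eigenvalues are governed by a finite matrix.

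Phase invariance gives $\mathcal Lt_2=0$. Translation covariance gives $\mathcal Lt_1=-\frac{d}{da}G(\phi_a)$ at a solution. From (3.7), (3.8) and (4.4) it follows that

$$
\mathcal Lt_1=O(\varepsilon^4),\qquad(t_1,\mathcal Lt_1)=\tfrac12W''(a).
$$

Since $(\phi_a,\phi_a)=Q+O(\varepsilon^3)$, we also have $(t_1,It_2)=\tfrac12\partial_a(\phi_a,\phi_a)=O(\varepsilon^3)$.

For small $\lambda$ let

$$
\mathcal R_\lambda=[\mathcal P(\mathcal L-\lambda I)|_{\mathcal PX}]^{-1}\mathcal P=\mathcal R+O(\varepsilon+|\lambda|).
$$

We write $\psi$ as a combination of $t_1,t_2$ plus an element of $\mathcal PX$, and eliminate the latter. Then $\lambda$ is an eigenvalue exactly when $\det B(\lambda)=0$, where

$$
B_{jl}=\big(t_j,(\mathcal L-\lambda I)t_l\big)-\big((\mathcal L+\lambda I)t_j,\;\mathcal R_\lambda(\mathcal L-\lambda I)t_l\big).
$$

For $\lambda=O(\varepsilon^2)$ the estimates above give

$$
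B_{jl}=\tfrac12W''\delta_{j1}\delta_{l1}+\lambda^2(Iz_j,\mathcal RIz_l)+O(\varepsilon^5).
$$

The last matrix is diagonal, because $Iz_1=i\Phi'$ is imaginary and $Iz_2=-\Phi$ is real. From $L\partial_\omega\Phi=\Phi$, its second entry is $\tfrac12\,dQ/d\omega\ne0$. For the first entry, (4.3) gives

$$
(D-\omega)\big(-\omega s\Phi-\tfrac12E\Phi\big)=-\omega E\Phi-\mu\sigma_1\Phi=\Phi' .
$$

Hence

$$
(Iz_1,\mathcal RIz_1)=\tfrac12\int(2\omega\rho-\mu S)\,ds=\tfrac12M,\qquad M=m\int S\,ds=2m\tanh^{-1}\frac\beta m ,
$$

where $M$ is the rest energy of the soliton.

With $\lambda=\varepsilon^2\hat\lambda$ we thus have, locally uniformly in $\hat\lambda$,

$$
\varepsilon^{-8}\det B=\tfrac14\frac{dQ}{d\omega}\,\hat\lambda^2\big[M\hat\lambda^2+c_2V''(a_0)\big]+O(\varepsilon).
$$

By Rouché's theorem there is a pair of simple zeros with

$$
\lambda^2=-\frac{c_2V''(a_0)}{M}\,\varepsilon^4+O(\varepsilon^5). \tag{4.5}
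$$

Moreover $\det B$ is real for real $\lambda$, and it is even because $B(\lambda)^T=B(-\lambda)$. These simple zeros are therefore exactly real or exactly imaginary.

*The wave is linearly unstable if $V''(a_0)<0$. If $V''(a_0)>0$ it has a mode of oscillation about its center. The growth rate or frequency is given by (4.5).*

### C. Higher powers

Let us replace $\bar\Psi\Psi$ in (2.1) by $(\bar\Psi\Psi)^p$, with an integer $p\ge2$. The nonlinear term of the action becomes $-h^{-p}(\phi^\dagger\sigma_3\phi)^{p+1}/(p+1)$. The flat soliton is again real, with [11]

$$
S^p=\frac{(p+1)\beta^2}{m+\omega\cosh2p\beta s},\qquad\omega\rho=mS-\frac{S^{p+1}}{p+1},
$$

so that $\Phi\cdot E\Phi'=pS^{p+1}/(p+1)$. The construction of $\mathcal R$ is unchanged.

We now take $\tilde\phi=\Phi+\eta$, with $\eta=-\varepsilon J^{-1}[G(\Phi)-\langle G(\Phi)\rangle]$. Here $G(\Phi)=O(\varepsilon)$ and its mean is $O(\varepsilon^2)$. Therefore $\eta$, $G(\tilde\phi)$ and the fixed point $\xi$ of (3.6) are $O(\varepsilon^2)$. The classification in section III C applies, and $W=A(\Phi)+O(\varepsilon^3)$. Using $\langle h^{-p}\rangle=1+\tfrac12p(p+1)c_1\varepsilon^2\kappa^2+O(\varepsilon^4)$, we get

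$$
W(a)=A_0-c_1\varepsilon^2\,\frac{p(p-1)}{2(p+1)}\int\kappa^2(s)\,S^{p+1}(s-a)\,ds+O(\varepsilon^3).
$$

Higher powers are thus pinned already at order $\varepsilon^2$, by curvature alone. In what follows we return to $p=1$.

## V. Solitary waves on conic sections and space curves

### A. Gently bent curves

Let us enlarge a curve by a factor $b$, so that $k(s)$ becomes $b^{-1}k(s/b)$. The potential of the enlarged curve satisfies

$$
b^2V(ba)=\int\Big[\kappa^2\big(a+\tfrac sb\big)(mS-\beta^2)+\frac{|k'(a+s/b)|^2}{4b^2}\Big]S^2\,ds=C(\omega)\kappa^2(a)+O(b^{-2}). \tag{5.1}
$$

The term of order $1/b$ vanishes because $S$ is even. Here $C=mI_3-\beta^2I_2$, with $I_j=\int S^jds$.

Equation (3.2) and $P^2=\rho^2-S^2$ give $S'^2=4\beta^2S^2-4mS^3+S^4$. It follows that

$$
(\ln S)''=S^2-2mS,\qquad S''=4\beta^2S-6mS^2+2S^3 .
$$

Integrating, we get $I_2=2mI_1-4\beta$ and $I_3=3mI_2-2\beta^2I_1$, where $I_1=2\tanh^{-1}(\beta/m)$. Hence

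$$
\begin{aligned}
C(\omega)&=4\Big[m(3m^2-2\beta^2)\tanh^{-1}\frac\beta m-\beta(3m^2-\beta^2)\Big]\\
&=4m^3\sum_{j\ge2}\frac{2j-5}{4j^2-1}\Big(\frac\beta m\Big)^{2j+1}.
\end{aligned}
$$

Only the first coefficient of the series is negative. So $C/\beta^5$ increases strictly with $\beta$, from a negative value to $+\infty$, and $C$ has exactly one zero. It lies at $\beta\approx0.79m$, that is $\omega_c\approx0.61m$.

*Gentle bends attract the soliton for $\omega>\omega_c$ and repel it for $\omega<\omega_c$.* The two waves plotted in [2], with $\omega=0.9m$ and $\omega=m/4$, therefore respond to a bend in opposite ways.

### B. Parabola and hyperbola

For a planar curve with $k$ even in $s$, Eq. (3.1) has a reflection symmetry. In the strip and tube it is $\phi\mapsto\sigma_3(-1)^{\sum f_j^\dagger f_j}\phi(-s,y)$. On the surface it is $\phi\mapsto\sigma_3\phi(-s,-\theta)$, with $\mathbf N_1$ in the plane of the curve. By uniqueness this symmetry maps $\phi_a$ to $\phi_{-a}$, so $W$ is even. *Thin parabolic and hyperbolic guides therefore carry a solitary wave centered exactly at the vertex.*

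For the parabola $(2u,u^2)$ and the hyperbola $(\sinh u,\cosh u)$ we have, respectively,

$$
\kappa=\tfrac12(1+u^2)^{-3/2},\qquad ds=2\sqrt{1+u^2}\,du,
$$

$$
\kappa=(\cosh2u)^{-3/2},\qquad ds=\sqrt{\cosh2u}\,du .
$$

In both cases the only critical point of $\kappa^2$ is a nondegenerate maximum at $s=0$. For large $|s|$ we have $\kappa^{(j)}=O(|s|^{-\gamma-j})$ and $|(\kappa^2)'|\ge\text{const}\,|s|^{-2\gamma-1}$, with $\gamma=3/2$ and $\gamma=3$ respectively.

By Taylor's formula and the exponential decay of $S$, the $j$th derivative of the remainder in (5.1) is $O(b^{-2}(1+|a|)^{-2\gamma-2-j})$. For $\omega\neq\omega_c$ and large $b$, the leading term thus fixes the sign of $V''$ near the vertex and the sign of $V'$ everywhere else.

*On a sufficiently wide parabola or hyperbola of these shapes, with $\omega\ne\omega_c$, the vertex soliton is the only member of the family in [2] that survives. It is unstable for $\omega<\omega_c$ and has an oscillation mode for $\omega>\omega_c$.*

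### C. Helix and elliptic helix

If a screw motion maps the curve to itself, then $k(s+l)=\mathcal Ok(s)$ for some length $l$ and a constant rotation $\mathcal O$. Rotations of $Y$, acting on forms, commute with $K$ and fix $|0\rangle$. By uniqueness, $W(a+l)=W(a)$.

For the circular helix this holds for every $l$, so $W$ is constant. *The entire translation family survives on the circular helix*, uniformly dilated according to (3.9).

For the elliptic helix of [2], $l$ is the length of half a turn. A periodic function has a maximum and a minimum, so there are at least four solitary waves per turn.

### D. Constant curvature and variable torsion

When $\kappa>0$ is constant, (1.1) reduces to

$$
V(a)=C\kappa^2+\frac{\kappa^2}4\int\tau^2(s)\,S^2(s-a)\,ds .
$$

If $\tau^2$ is even, then

$$
V'(a)=\frac{\kappa^2}4\int_0^\infty(\tau^2)'(s)\big[S^2(s-a)-S^2(s+a)\big]ds .
$$

For $s>0$ the bracket has the sign of $a$, and its $a$ derivative at $a=0$ is positive. If $\tau^2$ is monotone and nonconstant for $s>0$, then $a=0$ is the only critical point of $V$, and it is nondegenerate.

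*Torsion alone therefore pins the soliton.* At every frequency, the wave is unstable at such a maximum of $|\tau|$ and has an oscillation mode at such a minimum.

## VI. Conclusions

We have constructed solitary waves of the 2+1 and 3+1 dimensional NLDE in thin guides around planar and space curves, and have classified all those near the flat soliton. This justifies the arc length solutions of [2] as a limit and gives the leading effects of the geometry. Curvature dilates the charge density according to (3.9). Curvature and torsion together select the position through (4.4), and give the growth rate or oscillation frequency (4.5).

The results hold at fixed $\omega$ for sufficiently small $\varepsilon$, and for the confinements of section II. Other walls may give other potentials. Closed curves such as the ellipse require periodic waves and are not covered. At minima of $V$ we have located only the small eigenvalues, and we do not claim full stability.

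## Appendix: The moving frame applied to the strip and tube

The following transformation is the one used for the linear equation in [3,4]. Define the unitary matrix $\Lambda(s)$ by

$$
\Lambda'=\Lambda\Omega,\qquad\Lambda(0)=1,\qquad\Omega=\tfrac12\sum_jk_j\alpha_j\alpha_\parallel .
$$

It commutes with $\gamma^0$ and the $\Gamma_j$. We have $[\Omega,\alpha_\parallel]=\sum k_j\alpha_j$ and $[\Omega,\alpha_j]=-k_j\alpha_\parallel$, which are the equations of the frame. Hence

$$
\boldsymbol\alpha\cdot\mathbf T=\Lambda\alpha_\parallel\Lambda^\dagger,\qquad\boldsymbol\alpha\cdot\mathbf N_j=\Lambda\alpha_j\Lambda^\dagger .
$$

The gradient is $\nabla=\mathbf Th^{-1}\partial_s+\varepsilon^{-1}\sum\mathbf N_j\partial_{y_j}$. For $\Psi=h^{-1/2}\Lambda\phi$ we get

$$
h^{1/2}\Lambda^\dagger\,\boldsymbol\alpha\cdot\nabla\Psi=\alpha_\parallel h^{-1/2}\partial_s(h^{-1/2}\phi)+\frac1\varepsilon\sum_j\alpha_j\partial_{y_j}\phi+\frac1h\Big(\alpha_\parallel\Omega+\tfrac12\sum_jk_j\alpha_j\Big)\phi .
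$$

The last bracket vanishes by anticommutation. Since $\bar\Psi\Psi=h^{-1}\phi^\dagger\sigma_3\phi$, the representation (2.3) gives (2.4).

Finally, on the wall let $f_\nu=y\cdot f$. The matrix in (2.2) becomes

$$
-(f_\nu^\dagger-f_\nu)(f_\nu^\dagger+f_\nu)=1-2f_\nu^\dagger f_\nu ,
$$

so that (2.2) is equivalent to $f_\nu\phi=0$.
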